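\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{a4}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathbb{R}}
\newcommand{\CN}{\mathbb{N}}
\newcommand{\CZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Loss of memory for Kolmogorov equations]{Loss of memory in finite time for nonautonomous Kolmogorov equations}
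\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the transition kernel of a nonexplosive diffusion with constant diffusion matrix and smooth drift can be independent of the starting point. In dimension at least two we determine the exact growth of the drift for which this is possible, and the exact growth, of order $\sqrt{\log|x|}$, up to which backward uniqueness holds.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the backward and forward Kolmogorov equations
\begin{equation}\label{eq.kolm}
\partial_su+\A(s)u=0\,,\qquad\quad \partial_t\varrho=\Delta\varrho-\dv(F\varrho)\,,
\end{equation}
associated with the operators
\[
(\A(t)\varphi)(x)=\Delta\varphi(x)+\sum_{i=1}^dF_i(t,x)D_i\varphi(x)\,,\qquad (t,x)\in[0,1]\times\CR^d\,.
\]
Only the size of the drift is restricted.

\begin{hyp}\label{hyp1}
A nondecreasing function $b:[0,\infty)\to[1,\infty)$ is given, and
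\begin{enumerate}
\item $F:[0,1]\times\CR^d\to\CR^d$ is Borel measurable;
\item there is a constant $C$ such that $|F(t,x)|\le Cb(|x|)$ for all $(t,x)$.
\end{enumerate}
\end{hyp}

Let $P_{s,t}(x,dy)$ be the transition kernels of the diffusion $dX=F(t,X)\,dt+\sqrt2\,dW$, killed at its explosion time. Then $u(s)=P_{s,t}\varphi$ and $\varrho(t)=\mu P_{s,t}$ solve \eqref{eq.kolm}. The kernels are called \emph{conservative} if they all have mass one. In this case $G(t,s)=P_{1-t,1-s}$ is the evolution family of the operators $\A(1-t)$, in the notation of \cite{kll10,klr16}.

Kunze, Lorenzi and Rhandi \cite{klr16}, continuing \cite{mpr10}, obtained pointwise bounds for such kernels, also for unbounded diffusion coefficients. When the drift is confining and superlinear, their bounds do not depend on $x$. This leads to the question of how much the kernel itself must remember of the starting point. For the heat equation nothing is ever forgotten: the law at time $1$ determines the law at time $0$. This property, the injectivity of $P_{0,1}$, is called backward uniqueness.

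Our purpose is to show that an unbounded drift can erase some, or even all, of the initial information in finite time, and to find the growth which each phenomenon requires. Let $d\ge2$. We first prove (Theorems \ref{t.unique} and \ref{t.merge}) that backward uniqueness holds for all drifts satisfying Hypothesis \ref{hyp1} if and only if
\begin{equation}\label{eq.int1}
\int_1^\infty\frac{dr}{r\,b(r)^2}=\infty\,.
\end{equation}
The criterion is the same for both equations in \eqref{eq.kolm}. Thus a growth of order $(\log|x|)^{1/2}$ is harmless, whereas a smooth drift of order $(\log|x|)^{1/2+\eps}$ can lead two mutually singular initial laws to the same law. In particular, backward uniqueness fails in the familiar class of smooth drifts of at most linear growth.

Our main result (Theorem \ref{t.main}, with Proposition \ref{p.far} for the converse) concerns the complete loss of memory. There is a drift $F\in C^\infty([0,1]\times\CR^d;\CR^d)$ satisfying Hypothesis \ref{hyp1}, with conservative kernels, such that
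\begin{equation}\label{eq.rankone}
P_{0,1}(x,dy)=\rho(y)\,dy\qquad\text{for all }x\in\CR^d
\end{equation}
and a single probability density $\rho$, if and only if
\begin{equation}\label{eq.int2}
\int_0^\infty\frac{dr}{b(r)}<\infty\,.
\end{equation}
For such a drift, which may be of order $|x|^{1+\eps}$, the random variable $X_1$ is independent of $X_0$, and $P_{0,1}\varphi$ is constant for every bounded $\varphi$.

For bounded lower order coefficients, backward uniqueness goes back to \cite{lm60,lp61}. We refer to \cite{ess03,wz17} for unbounded domains and growing solutions, to \cite{kx26} for recent quantitative bounds, and to \cite{cm23} for Ornstein--Uhlenbeck operators. The classical counterexamples use either rapidly growing solutions (Tychonoff's example, see also \cite{j77}) or rough leading coefficients \cite{p63,m74,dp05}. Bounded drifts can produce doubly exponential decay \cite{klp25,r25}, and the rough incompressible flow of \cite{hr25} dissipates all data in the limit of vanishing diffusivity. We know of no earlier example of \eqref{eq.rankone} with smooth nondegenerate coefficients, and of no earlier sharp growth condition on the drift for backward uniqueness.

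The sufficiency of \eqref{eq.int1} combines the Dirichlet quotient method of \cite{an67,bt73} with an iteration over radii in the spirit of T\"acklind's uniqueness theorem. Its necessity uses the idea of driving a solution to ever higher frequencies, which is found in \cite{p63,m91,klp25,r25}. For \eqref{eq.rankone} we apply the moment method of \cite{fr71} to a boundary at infinity, and we let the particles which travel far away carry out the resulting control.

\subsection*{Notations}
$B_r$ is the open ball of radius $r$ about the origin, $\langle x\rangle=(1+|x|^2)^{1/2}$, $e_1=(1,0,\dots,0)$ and $\mathbf e=(1,\dots,1)$. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. The parabolic Sobolev spaces are denoted by $W^{k,l}_q$. The constant $C$ may change from line to line.

Measures stand to the left of kernels, so that products of kernels are read in the order of time. We write $\mu\varphi=\int\varphi\,d\mu$, and $\|\mu\|$ for the total variation norm, which for $\mu\ge0$ is the mass. The kernel of $e^{t\Delta}$ is $\Gamma_t$. A measure without atoms is called \emph{diffuse}.

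\section{Preliminaries}

\subsection{The transition kernels}\label{ss.kernels}

We put $F(t,\cdot)=0$ for $t\notin[0,1]$. The following facts are classical for bounded drifts, and pass to locally bounded ones by exhausting $\CR^d$ with balls; see \cite{lsu,sv,bkrs}.
\begin{enumerate}
\item For $\varphi\in C_b(\CR^d)$, the function $(s,x)\mapsto P_{s,t}\varphi(x)$ solves the first equation in \eqref{eq.kolm} on $\{s<t\}$, and belongs there to $W^{1,2}_{q,\loc}$ for all $q<\infty$.
\item For a finite signed measure $\mu$, the measures $\mu P_{s,t}$ have a continuous density on $\{t>s\}$. It belongs to $W^{0,1}_{2,\loc}$ and solves the second equation weakly.
\end{enumerate}
We also use a consequence of Girsanov's theorem: if uniformly bounded drifts converge almost everywhere, then, for a fixed initial law, the laws of the diffusions converge in total variation.

The necessity of \eqref{eq.int2} for \eqref{eq.rankone} is elementary.

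\begin{prop}\label{p.far}
Assume Hypothesis \ref{hyp1} and $\int_0^\infty dr/b(r)=\infty$. Then the kernels are conservative, and $P_{s,t}(x,B_R)\to0$ as $|x|\to\infty$ for every $R>0$.
\end{prop}

\begin{proof}
Mollifying $1/b$, we find a smooth function $a$ with bounded derivative and $1/b(r+1)\le a(r)\le1/b(r)$. The function $V(x)=\int_0^{\langle x\rangle}a(r)\,dr$ tends to infinity, and it satisfies $|\nabla V|\le1$ and $|\A(t)V|\le M$ for some $M$. This excludes explosion, and It\^o's formula gives $\EE|V(X_t)-V(x)|\le M+\sqrt2$ if $X_s=x$. Now apply Markov's inequality.
\end{proof}

\subsection{The Dirichlet quotient}

We need the argument of \cite{an67,bt73} with explicit constants.

\begin{lem}\label{l.quotient}
Let $\mathsf D\ge0$ be self-adjoint in a real Hilbert space $\mathsf H$. Let $B>0$, $t_0\le t_1$ and $I=[t_0-B^{-2},t_1]$. Suppose that $w\in H^1(I;\mathsf H)\cap L^2(I;\operatorname{dom}\mathsf D)$ satisfies $0<\|w\|\le1$ and $\|w'+\mathsf Dw\|\le B\|\mathsf D^{1/2}w\|$ on $I$. Then $y:=1-\log\|w\|$ satisfies
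\[
y(t_1)\le14\,e^{B^2(t_1-t_0)/2}\,y(t_0)\,.
\]
\end{lem}

\begin{proof}
Put $h=w'+\mathsf Dw$ and $N=\|\mathsf D^{1/2}w\|^2/\|w\|^2$. Since $(\mathsf D-N)w$ is orthogonal to $w$,
\[
N'\|w\|^2=-2\|(\mathsf D-N)w\|^2+2\langle(\mathsf D-N)w,h\rangle\le\tfrac12\|h\|^2\,,
\]
whence $N'\le B^2N/2$. Moreover, $|y'-N|\le B\sqrt N\le(N+B^2)/2$. On $[t_0-B^{-2},t_0]$ we have $N\ge N(t_0)/2$ and $y\ge1$, so integrating $y'\ge(N-B^2)/2$ gives $N(t_0)\le4B^2y(t_0)$. The claim follows by integrating $y'\le(3N+B^2)/2$ over $[t_0,t_1]$.
\end{proof}

\subsection{Approximation of kernels by flows}

The next lemma is a form of the standard argument for the approximate controllability of the continuity equation, cf.\ \cite{dmr17}.

\begin{lem}\label{l.flow}
Let $d\ge2$ and let $\Omega\subset\CR^d$ be open and connected. Let $m$ be a finite diffuse measure and $K$ a Markov kernel on $\Omega$. There are time-one maps $\phi_n$ of vector fields in $C_c^\infty((0,1)\times\Omega;\CR^d)$ such that $\mu\circ\phi_n^{-1}\to\mu K$ weakly, for every probability measure $\mu\ll m$.
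\end{lem}

\begin{proof}
By density, it suffices to approximate $\int g\,K\psi\,dm$ by $\int g\,(\psi\circ\phi)\,dm$ simultaneously for finitely many $g,\psi\in C_c(\Omega)$. Fix a translate of the dyadic grid whose hyperplanes are $m$-null. Up to a small error, the functions $g$ are step functions on finitely many grid cubes $Q_i\Subset\Omega$, and $\int_{Q_i}K(x,\cdot)\,m(dx)$ is a finite sum $\sum_lp_{il}\delta_{y_l}$.

As $m$ is diffuse, all sufficiently fine subcubes of $Q_i$ have small mass. We can thus divide them into groups whose masses are close to the numbers $p_{il}$. Shrinking the subcubes slightly makes them compact and disjoint, with little loss of mass. The complement of a finite set in $\Omega$ is connected. Hence a flow can move the centres of the subcubes, one at a time, to distinct points close to the respective $y_l$. We precede this flow by one which contracts each subcube into a sufficiently small neighbourhood of its centre.
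\end{proof}

\section{Backward uniqueness for slowly growing drifts}

In this section $d\ge1$ is arbitrary. Condition \eqref{eq.int1} implies the assumption of Proposition \ref{p.far}, so the kernels are conservative.

\begin{thm}\label{t.unique}
Assume Hypothesis \ref{hyp1} and \eqref{eq.int1}. Then each $P_{s,t}$ is injective, both on $C_b(\CR^d)$ and on the finite signed measures.
\end{thm}

\begin{proof}
Let $T=t-s$. In the first case let $P_{s,t}\varphi=0$ and put $u(\theta)=P_{t-\theta,t}\varphi$. In the second let $\mu P_{s,t}=0$ and let $u(\theta)$ be the density of $\mu P_{s,s+\theta}$. Renaming the time variable, we have $u(T)=0$ and
\[
\partial_tu=\Delta u+F\cdot\nabla u\,,\qquad\text{respectively}\qquad\partial_tu=\Delta u-\dv(Fu)\,.
\]
It suffices to prove that $u(t_*)=0$ for each $t_*\in(0,T)$. We take $\mathsf H=L^2(\CR^d)$ in the first case, $\mathsf H=H^{-1}(\CR^d)$ in the second, and $\mathsf D=1-\Delta$. For large $R$ we put
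\[
\phi=\chi(\cdot/R)e^{-\langle\cdot\rangle}\,,\qquad w_R=\phi u\,,\qquad
\mathscr T_R=\{t\in[t_*,T]:\|w_R(t)\|_{\mathsf H}\le e^{-R}\}\,.
\]
Since $w_{\sqrt R}=\chi(\cdot/\sqrt R)w_R$, we have $\|w_{\sqrt R}\|_{\mathsf H}\le C\|w_R\|_{\mathsf H}$. In particular, $T\in\mathscr T_R\subset\mathscr T_{\sqrt R}$.

Suppose that $b(3R)\le R$. The function $u$ is bounded in $L^\infty(\CR^d)$, respectively in $L^1(\CR^d)$. Interior estimates on parabolic cylinders of radius $1/R$ therefore give $|u|\le R^{d+1}$ on $[t_*/2,T]\times B_{2R}$, and in the first case the same bound for $|\nabla u|$. In the two cases, $(\partial_t-\Delta)w_R$ equals
\[
(\phi F-2\nabla\phi)\cdot\nabla u-u\Delta\phi\,,\qquad\quad
-\dv\big(u(\phi F+2\nabla\phi)\big)+u(F\cdot\nabla\phi+\Delta\phi)\,.
\]
On $B_R$ we have $|\nabla\phi|+|\Delta\phi|\le C\phi$, and outside $B_R$ these three functions are $O(e^{-R})$. With $\eps=e^{-R/2}$ it follows that
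\[
\|w_R'+\mathsf Dw_R\|_{\mathsf H}\le Cb(3R)\|\mathsf D^{1/2}w_R\|_{\mathsf H}+\eps\,.
\]
So Lemma \ref{l.quotient} applies to $R^{-d-2}(w_R,\eps)\in\mathsf H\oplus\CR$ and the operator $\mathsf D\oplus1$, with $B=C_1b(3R)$. Here $C_1$ is independent of $R$ and so large that $B^{-2}\le t_*/2$.

Let $t_1\in\mathscr T_R$, so that $y(t_1)\ge R/2$. If $t_*\le t_0\le t_1$ and $t_1-t_0\le(\log R)/(2B^2)$, the lemma gives $y(t_0)\ge R^{3/4}/28$. Hence
\[
\|w_{\sqrt R}(t_0)\|_{\mathsf H}\le CR^{d+2}\exp(-R^{3/4}/28)\le e^{-\sqrt R}\,,
\]
that is, $t_0\in\mathscr T_{\sqrt R}$.

Now let $R_j=\exp(2^j)$. Put $\tau_j=2^{j-1}(C_1b(3R_j))^{-2}$ if $b(3R_j)\le R_j$, and $\tau_j=0$ otherwise. We have shown that, for large $j$,
\[
t\in\mathscr T_{R_j}\quad\Longrightarrow\quad\max\{t-\tau_j,t_*\}\in\mathscr T_{R_{j-1}}\,.
\]
The part of the integral \eqref{eq.int1} over $[3R_j,3R_{j+1}]$ is at most $2^jb(3R_j)^{-2}$, and these bounds have a finite sum over the indices with $\tau_j=0$. Thus $\sum_j\tau_j=\infty$. Starting from $T\in\mathscr T_{R_l}$ with $l$ much larger than $j$, we obtain $t_*\in\mathscr T_{R_j}$ for every large $j$. Letting $j\to\infty$ yields $u(t_*)=0$.
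\end{proof}

\section{Solutions which vanish in finite time}

We now show that \eqref{eq.int1} cannot be weakened.

\begin{hyp}\label{hyp2}
We have $d\ge2$ and $\int_1^\infty r^{-1}b(r)^{-2}\,dr<\infty$.
\end{hyp}

Replacing $b(r)$ by $\min\{b(r),\log(e+r)\}$, we may assume that $b(r)\le\log(e+r)$. We first construct an approximate solution of the heat equation whose frequency $k(t)$ becomes infinite in finite time. We then absorb the error into a drift.

\subsection{An approximate solution}

Define $\beta$ on $[1,\infty)$ by
\[
\frac1{\beta(\sigma)}=\int_0^\infty\frac{ds}{b(e^{s/16})^2\cosh(\sigma-s)}\,.
\]
Then $1/\beta$ is integrable, $|\beta^{(j)}|\le C_j\beta$ for all $j$, and $1/\pi\le\beta(\sigma)\le2b(e^{\sigma/16})^2$. We introduce the time $t=-\int_\sigma^\infty ds/\beta(s)$, and regard $\sigma$, $\beta$, $k:=e^\sigma$ and $R:=k^{1/8}$ as functions of $t\in[-T,0)$, with $T$ small. Thus
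\begin{equation}\label{eq.k}
k'=\beta k\,,\qquad|\partial_t^j\beta|\le C_j\beta^{j+1}\,,\qquad\beta\le2b(\sqrt R)^2\le C(\log k)^2\,.
\end{equation}
In this section $o(1)$ refers to the limit $t\uparrow0$ and is uniform in $x$. Let $\Lambda(t)=\int_{-T}^tk^2\,ds$. Since $d\Lambda/dk=k/\beta$, we have $\Lambda\ge k$ near $t=0$. Put
\[
\Phi(t,x)=\chi\Big(\frac x{3R}\Big)\frac{\beta|x|^2}4-\Big(1-\chi\Big(\frac x{3R}\Big)\Big)|x|\,,\qquad c=\partial_t\Phi-\Delta\Phi-|\nabla\Phi|^2\,,
\]
so that
\begin{equation}\label{eq.Phi}
|\nabla\Phi|\le C\beta R\,,\qquad|D^2\Phi|\le C\beta\,,\qquad|c|+\big|\Phi+|x|\big|\le C\beta^2R^2\le Ck^{1/3}\,.
\end{equation}
We have $(\partial_t-\Delta)(e^{\Phi-\Lambda}w)=e^{\Phi-\Lambda}\cL w$, where
\[
\cL=\cM-k^2\,,\qquad\cM=\partial_t-\Delta-2\nabla\Phi\cdot\nabla+c\,.
\]
Given a unit vector $\omega$ and a point $y$, consider a phase $\theta=k\,\omega\cdot(x-y)+\vartheta(t)$ with $\vartheta'=2k\,\omega\cdot\nabla\Phi(t,y)$. By \eqref{eq.k}, for every smooth $a$,
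\begin{equation}\label{eq.wave}
\begin{aligned}
e^{-i\theta}\cL(ae^{i\theta})={}&\cM a-2ik\,\omega\cdot\nabla a\\
&+ika\,\omega\cdot\big[\beta(x-y)-2\nabla\Phi(t,x)+2\nabla\Phi(t,y)\big]\,.
\end{aligned}
\end{equation}

Fix a set $\Sigma$ of $2^{d+1}+1$ unit vectors with positive first components, with $e_1\in\Sigma$. This is where we need $d\ge2$. Let $\mathscr P$ be the compact family of the functions
\[
p(y)=\sum_{\omega\in\Sigma}c_\omega\omega_1\sin(\omega\cdot y+\vartheta_\omega)\,,\qquad c_\omega\ge0\,,\quad\sum_\omega c_\omega=1\,,\quad\vartheta_\omega\in\CR\,.
\]
The frequencies $\pm\omega$ are distinct. Hence no $p\in\mathscr P$ vanishes identically, and its zero set is Lebesgue null.

We call a function \emph{tame} if each of its derivatives $\partial_t^lD^\alpha$ is $O(k^{2l+|\alpha|})$, uniformly in $x$. For instance, $k^{-1}\nabla\Phi$ and $k^{-2}c$ are tame. A function is \emph{negligible} on a set if, there, all its derivatives are $O(k^{-n})$ for every $n$. In both definitions the order zero is included.

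\begin{lem}\label{l.approx}
There is a real tame function $w$ on $[-T,0)\times\CR^d$ with the following properties.
\begin{enumerate}
\item $E:=\cL w$ satisfies $|E|\le Ck\sqrt\beta$ and is negligible on $\{|x|\le R\}$.
\item Let $g=k^{-1}(D_1w+wD_1\Phi)$. For each $(t_0,x_0)$ there is $p\in\mathscr P$ such that, with $k_0=k(t_0)$,
\[
g(t_0-s/k_0^2,\,x_0+y/k_0)-p(y)\to0\qquad\text{as }t_0\uparrow0\,,
\]
uniformly for $x_0\in\CR^d$, $s\in[0,1]$ and $y$ in bounded sets.
\end{enumerate}
\end{lem}

\begin{proof}
We begin in the region $|x|\le3R$, with the phase $\theta=kx_1$. Here the bracket in \eqref{eq.wave} vanishes. Let $\cS^m$ consist of the functions on this region all of whose derivatives are $O(k^{m+\eps})$ for every $\eps>0$. By \eqref{eq.k}, $k^m\in\cS^m$ and $\cM$ maps $\cS^m$ to $\cS^{m+1/4}$. Define
\[
a_0=1\,,\qquad a_{j+1}(t,x)=\frac1{2ik}\int_0^{x_1}\cM a_j(t,s,x_2,\dots,x_d)\,ds\,.
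\]
Then $a_j\in\cS^{-5j/8}$ and $(\cM-2ikD_1)(a_0+\dots+a_n)=\cM a_n$.

We sum this series by Borel's method. Let $\eta:\CR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Choose $K_j\to\infty$ so that the derivatives of $\eta(k/K_j)a_j$ up to order $j$ are bounded by $2^{-j}k^{-j/2}$, and put $a=1+\sum_{j\ge1}\eta(k/K_j)a_j$. Then $a-(a_0+\dots+a_n)\in\cS^{-(n+1)/2}$ for all $n\ge0$. Hence $a-1\in\cS^{-1/2}$, and $\cL(ae^{ikx_1})$ is negligible on $\{|x|\le3R\}$.

Outside $B_R$ we patch together waves on cells of size $\beta^{-1/2}$. Take $0\le\zeta\in C_c^\infty(-1,1)$ with $\sum_{n\in\CZ}\zeta(\cdot-n)=1$, and let $\beta_n$ be the value of $\beta$ at $\sigma=n$. For $n\in\CN$ and $m\in\CZ^d$ put
\[
\chi_{n,m}(t,x)=(1-\chi(x/R))\,\zeta(\sigma-n)\prod_{i=1}^d\zeta(\sqrt{\beta_n}\,x_i-m_i)\,.
\]
These functions and $\chi(x/R)$ form a partition of unity. Assign distinct vectors of $\Sigma\setminus\{e_1\}$ to the $2^{d+1}$ classes of $(n,m)$ modulo $2$. Within a class the supports are disjoint. Let $\theta_{n,m}$ be a phase as above, with the assigned vector and with $y=m/\sqrt{\beta_n}$. We set
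\[
w=\operatorname{Re}\Big[\chi(x/R)\,a\,e^{ikx_1}+\sum_{n,m}\chi_{n,m}e^{i\theta_{n,m}}\Big]\,.
\]
On the support of $\chi_{n,m}$, the numbers $\beta$ and $\beta_n$ are comparable, and
\[
|x-y|\le C\beta^{-1/2}\,,\qquad|\partial_t^lD^\alpha\chi_{n,m}|\le C\beta^{l+|\alpha|/2}\,,\qquad|\partial_t^{l+1}\theta_{n,m}|\le Ck\beta^{l+1}R\,.
\]
So $w$ is tame, and (1) follows from \eqref{eq.Phi} and \eqref{eq.wave}. Up to $o(1)$, the function $g$ is obtained by differentiating only the phases. On the cylinders in (2) the amplitudes are constant and the phases are independent of $s$, again up to $o(1)$. This proves (2).
\end{proof}

\subsection{Absorbing the error}

We cannot divide the error by $g$, which has zeros. We therefore first move the error to the set where $|g|$ is not small. By the compactness of $\mathscr P$ there is $\delta>0$ such that
\begin{equation}\label{eq.delta}
\int_0^1\PP\big(|p(\sqrt2W_s)|\le3\delta\big)\,ds\le\frac1{48}\qquad\text{for all }p\in\mathscr P\,.
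\end{equation}
With $\eta$ as above, $q:=\eta(|g|/\delta)$ is tame. Let $v$ solve
\begin{equation}\label{eq.v}
\cL v+16k^2qv=-E\,,\qquad v(-T)=0\,,
\end{equation}
and be bounded on $[-T,t]\times\CR^d$ for each $t<0$.

\begin{lem}\label{l.v}
We have $k|v|+|\nabla v|\le C\sqrt\beta$, and $|v|\le C_nk^{-n}(1+|x|)^{8n}$ for all $n\in\CN$. Moreover, $v$ is negligible on $[-T,0)\times B_r$ for each $r>0$.
\end{lem}

\begin{proof}
Let $V$ be $\sqrt\beta/k$ or $k^{-n}(1+|x|)^{8n}$. In either case $|E|\le Ck^2V$, by Lemma \ref{l.approx}(1). Fix $(t_0,x_0)$ and put $z_s=(t_0-s/k_0^2,\,x_0+Y_s/k_0)$, where
\[
dY_s=2k_0^{-1}\nabla\Phi(z_s)\,ds+\sqrt2\,dW_s\,,\qquad Y_0=0\,.
\]
Note that $Y=\sqrt2W+o(1)$ on $[0,1]$. The Feynman--Kac formula gives
\[
v(z_0)=\EE\Big[\mathscr E_1v(z_1)-k_0^{-2}\int_0^1\mathscr E_sE(z_s)\,ds\Big]\,,
\]
where, for $t_0$ close to $0$,
\[
\mathscr E_s:=\exp\Big(k_0^{-2}\int_0^s(k^2-c-16k^2q)(z_r)\,dr\Big)\le3\exp\Big(-8\int_0^sq(z_r)\,dr\Big)\,.
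\]
By Lemma \ref{l.approx}(2) and \eqref{eq.delta}, the probability that $\int_0^1q(z_r)\,dr<1/2$ is at most $1/24+o(1)$. Hence $\EE\mathscr E_1\le3e^{-4}+1/8+o(1)$. Moreover, $\sup_sV(z_s)/V(z_0)$ is at most $(1+o(1))(1+\sup_s|Y_s|/k_0)^{8n}$, with $n=0$ for the first weight, and this bound tends to $1$ in $L^1(\PP)$.

Let $N(t)<\infty$ be the supremum of $|v|/V$ over $[-T,t]\times\CR^d$. We have shown that $|v(z_0)|/V(z_0)\le N(t_0)/2+C$ for $t_0$ close to $0$. Thus $N$ is bounded. The statements about derivatives follow from interior estimates for \eqref{eq.v} on parabolic cylinders of radius $1/k$, where the rescaled coefficients are bounded together with all their derivatives.
\end{proof}

We come to the main result of this section.

\begin{thm}\label{t.merge}
Assume Hypothesis \ref{hyp2}. There is a drift $F\in C^\infty([0,1]\times\CR^d;\CR^d)$ satisfying Hypothesis \ref{hyp1}, with conservative kernels, such that
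\begin{enumerate}
\item $\mu_+P_{0,1}=\mu_-P_{0,1}$ for two mutually singular probability measures $\mu_\pm$;
\item $P_{0,1}\varphi=0$ for a nonzero smooth function $\varphi$ vanishing at infinity.
\end{enumerate}
\end{thm}

\begin{proof}
Put $u=e^{\Phi-\Lambda}(w+v)$. By \eqref{eq.v} and Lemma \ref{l.v},
\[
(\partial_t-\Delta)u=-16k^2qv\,e^{\Phi-\Lambda}\,,\qquad D_1u=k\tilde g\,e^{\Phi-\Lambda}\,,
\]
where $\tilde g=g+k^{-1}(D_1v+vD_1\Phi)=g+o(1)$. We restrict $t$ to an interval $[-T_1,0)$, with $T_1\le1/2$, on which $|\tilde g-g|\le\delta/4$. We may assume that $D_1u(-T_1)\not\equiv0$, by Lemma \ref{l.approx}(2). Let $h=-16kqv/\tilde g$ where $|g|>\delta/2$, and $h=0$ elsewhere. Then $h$ is smooth and
\[
\partial_tu=\Delta u+hD_1u\,.
\]
We have $|h|\le Ck|v|$. For $|x|\ge\sqrt R$ this is at most $C\sqrt\beta\le Cb(|x|)$, by \eqref{eq.k}. For $|x|\le\sqrt R$ it is bounded, by Lemma \ref{l.v} with $n=2$. Both $h$ and $u$ are negligible on $[-T_1,0)\times B_r$ for each $r$, so they extend smoothly by zero to $t\ge0$. Moreover, $|u|+|\nabla u|\le Ce^{-k/2-|x|}$.

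We now translate time, so that $u$ and $h$ are defined for $t\ge0$ and vanish for $t\ge T_1$. Put
\[
F(t,x)=\big(h(1-t,x)-h(t,x)\big)e_1\,.
\]
The kernels are conservative by Proposition \ref{p.far}. On $[1/2,1]$, the function $u(1-s)$ is a bounded solution of the backward equation. By It\^o's formula, $P_{1/2,1}u(0)=u(1/2)=0$, which gives (2).

On $[0,1/2]$, the function $\varrho=D_1u$ solves the forward equation. For $t<T_1$ the drift and its derivatives are bounded on $[0,t]\times\CR^d$. Testing with $P_{\cdot,t}\psi$, where $\psi\in C_c^\infty(\CR^d)$, we obtain $\varrho(t)=\varrho(0)P_{0,t}$. Letting $t\uparrow T_1$ gives $\varrho(0)P_{0,T_1}=0$. Since $\varrho(0)$ is nonzero and has integral zero, its normalized positive and negative parts satisfy (1).
\end{proof}

\begin{example}
For $b(r)=(\log(e+r))^\alpha$ and $d\ge2$, backward uniqueness holds under Hypothesis \ref{hyp1} exactly when $\alpha\le1/2$. Confinement does not restore it. Indeed, let $X$ be the diffusion of Theorem \ref{t.merge} and $s(t)=(e^{2t}-1)/2$. Then $e^{-t}X_{s(t)}$ has the same diffusion matrix and the drift $-x+e^tF(s(t),e^tx)$, a logarithmic perturbation of the Ornstein--Uhlenbeck drift.
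\end{example}

\section{Transition kernels independent of the starting point}

In this section we work under the following assumption.

\begin{hyp}\label{hyp3}
We have $d\ge2$ and $\int_0^\infty dr/b(r)<\infty$.
\end{hyp}

\begin{thm}\label{t.main}
Assume Hypothesis \ref{hyp3}. There is a drift $F\in C^\infty([0,1]\times\CR^d;\CR^d)$ such that
\begin{enumerate}
\item $|F(t,x)|\le b(|x|)$ for all $t$ and all $x$ outside a fixed ball, and $F(t,\cdot)=0$ for $t$ near $0$ and $1$;
\item the kernels $P_{s,t}$ are conservative;
\item for a smooth, strictly positive probability density $\rho$, we have $P_{0,1}(x,dy)=\rho(y)\,dy$ for all $x\in\CR^d$.
\end{enumerate}
\end{thm}

\begin{example}
The theorem applies to $b(r)=(1+r)^p$ for each $p>1$. Extending $F$ periodically in time, we obtain a nonexplosive diffusion with smooth periodic drift for which $X_1,X_2,\dots$ are independent and identically distributed. By contrast, if $d=1$ and the drift is smooth, then solutions driven by the same Brownian motion stay strictly ordered, so that (2) and (3) are incompatible.
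\end{example}

Let us describe the proof. Suppose that a drift on a time interval $I$ forgets the initial law up to a small error. Shortly before $I$, we send the particles which leave a large ball very far away. Their arrival times determine the law of the remaining particles, and hence the error, in a bounded linear way. Shortly after $I$, we bring them back at times chosen so as to cancel the error. This can be done with arbitrary accuracy and without changing the drift in the ball. We repeat the procedure with larger and larger balls.

Replacing $b(r)$ by $\int_{r-1}^rb(s_+)\,ds$, we assume that $b$ is locally Lipschitz continuous. By monotonicity, $r/b(r)\to0$ as $r\to\infty$.

\subsection{A diffusion which crosses the line}

For $r\ge1$ we put
\[
f(y)=f_r(y)=d^{-1/2}\,b(|y|)\min\{1,(|y|-r)_+\}\,,\qquad U(y)=\int_0^yf(z)\,dz\,.
\]
Note that $f\ge0$ is even and $U$ is odd. Let $dY=f(Y)\,dt+\sqrt2\,dW$ on $\CR$. We write $\zeta$ for the time at which $Y$ reaches $+\infty$, and $p_t(y,\cdot)$ for the transition kernel of $Y$ killed at $\zeta$. The expansion below is classical in form (see \cite{im,kent}). What we need are the bounds on its terms.

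\begin{lem}\label{l.spectral}
There are numbers $0<\lambda_1<\lambda_2<\cdots$ with $\sum_k1/\lambda_k<\infty$, functions $\psi_k\in C([-\infty,\infty])$ with $\psi_k(-\infty)=1$ and $\psi_k(\infty)=0$, and absolutely continuous signed measures $m_k$, such that
\begin{equation}\label{eq.expansion}
p_t(y,\cdot)=\sum_ke^{-\lambda_kt}\psi_k(y)\,m_k\,,\qquad\|\psi_k\|_\infty+\|m_k\|\le e^{o(\lambda_k)}\,.
\end{equation}
Moreover, $\lambda_km_k(\CR)=1/D'(-\lambda_k)$, where $D(\lambda)=\prod_k(1+\lambda/\lambda_k)$.
\end{lem}

\begin{proof}
Put $\vartheta(y)=\int_{-\infty}^ye^{U(z)-U(y)}\,dz$. We have $\vartheta'\le1$, $\vartheta\le1/f$ on $(-\infty,-r)$, and
\[
\vartheta(y)\le1/f(y/2)+\vartheta(y/2)e^{-yf(y/2)/2}\qquad\text{for }y>2r\,.
\]
So $\vartheta$ is integrable and vanishes at $\pm\infty$. Let
\[
\phi_0=1\,,\qquad\phi_{j+1}(y)=\int_{-\infty}^ye^{-U(z)}\int_{-\infty}^z\phi_j(s)e^{U(s)}\,ds\,dz\,,\qquad\Phi_\lambda=\sum_{j\ge0}\lambda^j\phi_j\,.
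\]
Then $0\le\phi_{j+1}'\le\vartheta\phi_j$ and $\phi_j\le\phi_1^j/j!$. Hence $D(\lambda):=\Phi_\lambda(\infty)$ is entire, $(e^U\Phi_\lambda')'=\lambda e^U\Phi_\lambda$, and
\begin{equation}\label{eq.Phibound}
|\Phi_\lambda|\le D(|\lambda|)\,,\qquad|\Phi_\lambda'|\le|\lambda|D(|\lambda|)\,\vartheta\,.
\end{equation}

The semigroup $p_t$ is symmetric in $L^2(e^Udy)$. Its Green operator $\mathsf G$ has the kernel $g(y\vee z)$, where $g(y)=\int_y^\infty e^{-U}$, and so it has the finite trace $\int ge^U=\int\vartheta$. For $y_1<\dots<y_j<y_{j+1}=\infty$ we have
\[
\det\big[g(y_i\vee y_l)\big]_{i,l\le j}=\prod_{i\le j}\big(g(y_i)-g(y_{i+1})\big)\,.
\]
Thus the $j$-th coefficient of the Fredholm series of $\det(1+\lambda\mathsf G)$ is $\phi_j(\infty)$. It follows that $D(\lambda)=\prod_k(1+\lambda/\lambda_k)$, where the $1/\lambda_k$ are the eigenvalues of $\mathsf G$. In particular, $D(|\lambda|)=e^{o(|\lambda|)}$. The functions $\psi_k:=\Phi_{-\lambda_k}$ have the stated boundary values and sup norms, and $\psi_k=\lambda_k\mathsf G\psi_k$.

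Since $U$ is odd, $\tilde\psi(y)=e^{-U(y)}\psi_k'(-y)$ satisfies $e^{U(y)}\tilde\psi'(y)=\lambda_k\psi_k(-y)$, and so it solves the same differential equation as $\psi_k$. The constant
\[
e^U(\tilde\psi'\psi_k-\tilde\psi\psi_k')=\lambda_k\psi_k(-y)\psi_k(y)-\psi_k'(-y)\psi_k'(y)
\]
is zero, as we see by letting $y\to\infty$. Hence $\tilde\psi=-\gamma_k\psi_k$ for a constant $\gamma_k$. Inserting this into the formula for $\tilde\psi'$, we find
\begin{equation}\label{eq.reflect}
\psi_k'(-y)=-\gamma_ke^{U(y)}\psi_k(y)\,,\qquad\gamma_k^2=\lambda_k\,.
\end{equation}
By \eqref{eq.Phibound} and \eqref{eq.reflect}, $\int|\psi_k|e^U\le e^{o(\lambda_k)}$ and $\int\psi_ke^U=1/\gamma_k$. In particular, $N_k:=\int\psi_k^2e^U$ is finite. Green's formula and \eqref{eq.reflect} give
\[
(\lambda+\lambda_k)\int\Phi_\lambda\psi_ke^U=\big[e^U(\Phi_\lambda'\psi_k-\Phi_\lambda\psi_k')\big]_{-\infty}^{\infty}=\gamma_kD(\lambda)\,,
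\]
whence $N_k=\gamma_kD'(-\lambda_k)$. So the eigenvalues are simple and the $\psi_k$ form an orthogonal basis. The expansion therefore holds with $m_k=N_k^{-1}\psi_ke^U\,dy$, and $m_k(\CR)$ has the stated value.

It remains to show that $N_k\ge e^{-o(\lambda_k)}$. Write $\lambda=\lambda_k$ and choose $R>0$ with $f(R)=3\sqrt\lambda$. As long as $\psi_k>0$, the function $a=-\psi_k'/\psi_k$ satisfies $a'=\lambda-fa+a^2$, and $a(-\infty)=0$. Fix $y_0\le-R$. If $y\le y_0$ and $a(y)=2\lambda/f(y_0)$, then $a'(y)\le-5\lambda/9$. So $a$ stays below this level on $(-\infty,y_0]$. Thus $\psi_k>0$ and $a\le2\lambda/f$ on $(-\infty,-R]$, and
\[
\psi_k(-R)\ge\exp\Big(-2\lambda\int_R^\infty\frac{dy}{f(y)}\Big)=e^{-o(\lambda)}\,.
\]
By \eqref{eq.Phibound}, $\psi_k\ge\psi_k(-R)/2$ on an interval $[-R,-R+e^{-o(\lambda)}]$. On this interval $U\ge-Rf(R)=-9\lambda R/f(R)=-o(\lambda)$. The bound for $N_k$ follows.
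\end{proof}

We define $p_t(-\infty,\cdot)$ by \eqref{eq.expansion}. Then $(t,y)\mapsto p_t(y,\cdot)$ is continuous in total variation on $(0,\infty)\times[-\infty,\infty)$. By comparison, $\|p_t(-\infty,\cdot)\|\ge\|p_t(0,\cdot)\|\to1$ as $t\to0$. Hence, for each starting point $y\in[-\infty,\infty)$, the time $\zeta$ has the density
\begin{equation}\label{eq.zeta}
h(y,t)=\sum_ke^{-\lambda_kt}\psi_k(y)/D'(-\lambda_k)\,.
\end{equation}

\begin{lem}\label{l.moment}
For each $\tau>0$ there are continuous functions $q_k$, supported in $[\tau/3,2\tau/3]$, such that
\[
\int_0^\tau q_k(t)e^{-\lambda_jt}\,dt=\delta_{jk}e^{-\lambda_k\tau}\,,\qquad\|q_k\|_\infty\le e^{-\lambda_k\tau/3+o(\lambda_k)}\,.
\]
\end{lem}

\begin{proof}
For large $N$ and small $\eps$, the entire function
\[
\Theta(z)=\Big(\frac{\sinh\eps z}{\eps z}\Big)^{N+2}\prod_{j>N}\frac{\sinh(2z/\lambda_j)}{2z/\lambda_j}
\]
has exponential type at most $\tau/6$. Since $|\sin2s|\le2|s|(1+s^2)^{-1/2}$, we have $|\Theta(i\omega)D(i\omega)|\le C/(1+\omega^2)$ for real $\omega$. The function
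\[
E_k(z)=\frac{\Theta(z)D(z-\lambda_k)}{zD'(-\lambda_k)}
\]
is entire of type at most $\tau/6$, and $E_k(\lambda_k-\lambda_j)=\delta_{jk}$. Comparing the products factor by factor, we get $|D(i\omega-\lambda_k)/\omega|\le\lambda_k^{-1}D(\lambda_k)|D(i\omega)|$. Together with Lemma \ref{l.spectral}, this yields $|E_k(i\omega)|\le e^{o(\lambda_k)}/(1+\omega^2)$.

By the Paley--Wiener theorem, $E_k(z)=\int n_k(t)e^{zt}\,dt$ for a real continuous function $n_k$, supported in $[-\tau/6,\tau/6]$ and bounded by $e^{o(\lambda_k)}$. We take $q_k(t)=e^{-\lambda_k(\tau-t)}n_k(t-\tau/2)$.
\end{proof}

We now run $d$ independent copies of $Y$ for a time $\tau$. Put
\[
Z=[0,\tau]^d\setminus\{0\}\,,\qquad C_m=((m-1)\tau,m\tau)^d\quad(m\in\CZ)\,,
\]
and let $\kappa_m$ be the uniform law on $C_m$. For $x\in\CR^d$ and $w\in C_0$ we define
\[
S(x,\cdot)=\bigotimes_ip_\tau(x_i,\cdot)\,,\qquad J(w,\cdot)=\bigotimes_ip_{\tau+w_i}(-\infty,\cdot)\,.
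\]
Further, $H(x,\cdot)$ is the restriction to $Z$ of the law of $((\tau-\zeta_i)_+)_{i\le d}$, the copies being started at the points $x_i$. This measure is diffuse, and $\|S(x,\cdot)\|+\|H(x,\cdot)\|=1$. The next result says that the law of the surviving particles can be read off from the exit times, and that it can be reproduced by a suitable signed distribution of entrance times.

\begin{prop}\label{p.factor}
There are a signed kernel $\mathsf A$ from $Z$ to $\CR^d$ and a bounded Borel function $\mathsf B$ on $\CR^d\times C_0$ such that
\begin{equation}\label{eq.factor}
S=H\mathsf A\,,\qquad S(x,\cdot)=\int\mathsf B(x,w)J(w,\cdot)\,\kappa_0(dw)\,.
\end{equation}
The measures $|\mathsf A(z,\cdot)|$, $z\in Z$, are dominated by one finite measure.
\end{prop}

\begin{proof}
Since $|D'(-\lambda_k)|\le D(\lambda_k)/\lambda_k$, the series
\[
\mathsf A_1(t,\cdot)=\sum_kq_k(t)D'(-\lambda_k)m_k\,,\qquad\mathsf B_1(y,t)=\sum_k\psi_k(y)q_k(t)
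\]
converge absolutely, even with $\|q_k\|_\infty$ and $\|\psi_k\|_\infty$ in place of $q_k(t)$ and $\psi_k(y)$. By \eqref{eq.expansion}, \eqref{eq.zeta} and Lemma \ref{l.moment},
\[
\int_0^\tau h(y,t)\mathsf A_1(t,\cdot)\,dt=p_\tau(y,\cdot)=\int_0^\tau\mathsf B_1(y,t)p_t(-\infty,\cdot)\,dt\,.
\]
As $\mathsf A_1(\tau,\cdot)=0$, we can take $\mathsf A(z,\cdot)=\bigotimes_i\mathsf A_1(\tau-z_i,\cdot)$ and $\mathsf B(x,w)=\tau^d\prod_i\mathsf B_1(x_i,\tau+w_i)$.
\end{proof}

We also need to place a particle accurately at a distant point.

\begin{lem}\label{l.place}
Let $y\le-r-1$, $0<\eps\le1$ and $t(y)=\int_{-\infty}^ydz/f(z)$. Then
\[
p_{t(y)}\big(-\infty,[y-\eps,y+\eps]\big)\ge\PP\Big(\sup_{s\le t(y)}|W_s|\le\eps/3\Big)\,.
\]
\end{lem}

\begin{proof}
Start both $Y$ and the solution of $\xi'=f(\xi)$ at a point $x<y$. Since $f$ is nonincreasing on $(-\infty,0]$, the drift of $Y-\xi$ points towards zero as long as $Y,\xi\le0$. Considering the last zero of $Y-\xi$, we obtain $|Y_t-\xi(t)|\le2\sqrt2\sup_{s\le t}|W_s|$ during that time. Now let $x\to-\infty$, so that $\xi(t(y))\to y$.
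\end{proof}

\subsection{Limits at two scales}

Fix $r\ge1$ and $\tau>0$. A drift is called \emph{admissible} if it is bounded and Borel measurable, vanishes for $|x|\le r$, and satisfies $|F|\le b(|x|)$.

We follow the particles both at distance $O(1)$ and at a distance of order $L\to\infty$. Let $\mathsf E$ be the disjoint union of $\CR^d$, whose points we call \emph{near}, and of $\Omega=\CR^d\setminus\{0\}$, whose points we call \emph{far}. Let $\iota_L(x)$ be the near point $x$ if $|x|\le\sqrt L$, and the far point $x/L$ otherwise.

As initial laws we use a sequence $(\mu_i)_{i\ge1}$ which is dense, in total variation, among the absolutely continuous probability measures. We also use the uniform law $\mu_0$ on $LC_{-2}$, which depends on $L$. Consider a class of drifts on a time interval. A sequence $(\hat\mu_i)_{i\ge0}$ of probability measures on $\mathsf E$ is \emph{attainable} if there are $L_n\to\infty$ and drifts $F_n$ in the class such that, for each $i$, the image under $\iota_{L_n}$ of the final law of the diffusion started with $\mu_i$ converges weakly to $\hat\mu_i$. By a diagonal argument, termwise weak limits of attainable sequences are attainable.

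\begin{lem}\label{l.rules}
Each of the following operations on the $\hat\mu_i$ preserves attainability, if the drifts are continued in time as indicated.
\begin{enumerate}
\item Continue with a fixed bounded smooth drift with kernel $P$. Then $P$ is applied to the near parts, and the far parts are unchanged.
\item \emph{(Switch.)} Suppose that the far parts are diffuse, and let $K$ be a Markov kernel on $\Omega$. With suitable admissible drifts of duration $\tau$, the kernel $\Gamma_\tau$ is applied to the near parts and $K$ to the far parts.
\item \emph{(Sweep of radius $r'\ge r$.)} Suppose that the far parts are carried by $\bigcup_mC_m$, and form $S,H,J$ with $f=f_{r'}$. With suitable admissible drifts of duration $\tau$, the mass moves as follows. A near point $x$ yields the near measure $S(x,\cdot)$ and the far measure $H(x,\cdot)$. A far point $w\in C_0$ yields the near measure $J(w,\cdot)$ and a diffuse far measure on $Z$. A far point $w\in C_m$ with $m\ne0$ moves to $w+\tau\mathbf e$.
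\end{enumerate}
\end{lem}

\begin{proof}
By Skorokhod's representation theorem, it suffices to identify the limit for starting points $x_L$ such that $\iota_L(x_L)$ converges to one of the points in question. Part (1) is then immediate.

(2) For $v\in C_c^\infty((0,1)\times\Omega;\CR^d)$ consider the drift $\tau^{-1}Lv(t/\tau,x/L)$. It is $O(L)$ and vanishes for $|x|\le cL$, with some $c>0$. Since $b(cL)/L\to\infty$, it is admissible for large $L$. In the limit, near points follow the heat flow and far points are moved by the time-one map of $v$. We conclude by Lemma \ref{l.flow}, applied to $m=\sum_i2^{-i}\hat\mu_i|_\Omega$.

(3) We use the admissible drift $(f(x_i)\wedge L)_{i\le d}$. The coordinates are independent, so we consider one of them, $Y^L$. Choose $R>0$ with $f(R)=L$. The drift equals $f$ on $[-R,R]$ and $L$ outside, and $R/L\le R/f(R/2)\to0$. All statements below hold with probability tending to one.

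If $Y^L_0/L\to w$ with $w>0$ or $w<-\tau$, then $Y^L$ avoids $[-R,R]$ and $Y^L_\tau/L\to w+\tau$.

Suppose that $-\tau<w<0$. Then $Y^L$ reaches $-R$ at time $|w|+o(1)$. It reaches $-R/2$ within a further time $o(1)$, because until then its drift is at least $f(R/2)$. Afterwards it stays above $-R$, the drift being nonnegative. So it agrees with a copy of $Y$, started at $-R/2$, until it hits $R$. From there this copy explodes within a time $o(1)$, by \eqref{eq.expansion}. The process $Y^L$ instead reaches $2R$ within a time $o(1)$ and then keeps the drift $L$. Consequently
\[
Y^L_\tau/L=(\tau+w-\zeta)_++o(1)\,,
\]
where $\zeta$ is the lifetime of the copy, and $Y^L_\tau$ is the position of the copy if the latter is still alive. The continuity of $p_t(y,\cdot)$ up to $y=-\infty$ and \eqref{eq.zeta} give the asserted limit.

If $Y^L_0\to y\in\CR$, the same argument applies from time $0$ on, with $w=0$.
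\end{proof}

\subsection{The induction}

Let $\mathscr C$ be the separable space of the continuous functions on $[-\infty,\infty]^d$ which vanish when some coordinate equals $+\infty$. These test functions ignore mass which has gone far to the right.

\begin{defn}\label{d.erasing}
Let $I$ be a compact interval and $\nu\ge0$ an absolutely continuous measure with $\|\nu\|\le1$. Let $F_j\in C_c^\infty(\mathring I\times\CR^d;\CR^d)$, and let $P_j$ be the corresponding kernel from the beginning to the end of $I$. The sequence $(F_j)$ is \emph{$\nu$-erasing} if there are $\theta\in(0,1)$ and $\ell_j\to\infty$ such that, for all $\varphi\in\mathscr C$,
\begin{enumerate}
\item $\mu P_j\varphi\to\nu\varphi$ for every absolutely continuous probability measure $\mu$;
\item $\theta\,\pi_jP_j\varphi\to\nu\varphi$, where $\pi_j$ is the uniform law on $(-3\ell_j,-2\ell_j)^d$.
\end{enumerate}
\end{defn}

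By (2), a fraction $\theta$ of a given mass suffices to produce the output $\nu$, provided it is suitably placed. The rest is then available for corrections.

\begin{prop}\label{p.step}
Let $(F_j)$ be $\nu$-erasing on $I=[s,t]$, and let $r\ge1$ and $\tau>0$. Put
\begin{equation}\label{eq.nuprime}
\nu'=\nu S\Gamma_\tau S+\tfrac12(1-\|\nu S\|)\,\kappa_0J\,.
\end{equation}
For every sufficiently large $j$ there is a $\nu'$-erasing sequence on $I'=[s-4\tau,t+3\tau]$, all of whose members equal $F_j$ on $I$ and are admissible on $I'\setminus I$.
\end{prop}

\begin{proof}
We write $\Gamma=\Gamma_\tau$. The objects $S,H,J,\mathsf A,\mathsf B$ belong to the radius $r$, and $S_j,J_j$ to the radius $\ell_j$.

\emph{Step 1: the errors.}
Let $y$ have the law $\pi_j$, and let $\sigma_j$ be the law of $(t(y_i)-\tau)_{i\le d}$, with $t(\cdot)$ as in Lemma \ref{l.place}. The times $t(y_i)$ tend to zero uniformly as $j\to\infty$, so $\sigma_j$ is carried by $C_0$ for large $j$. By that lemma, $\|\sigma_jJ_j\Gamma-\pi_j\Gamma\|\to0$. Clearly, $\|\pi_j\Gamma-\pi_j\|\to0$, and $\|\mu S_j-\mu\Gamma\|\to0$ for each fixed $\mu$. Put
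\[
\alpha_y=\delta_y\Gamma S_j\Gamma P_jS\Gamma\,,\qquad\alpha_*=\sigma_jJ_j\Gamma P_jS\Gamma\,,\qquad\bar\alpha=\nu S\Gamma\,.
\]
By \eqref{eq.expansion}, $S$ is an absolutely convergent sum of tensor products of a function in $\mathscr C$ and a finite measure. Hence Definition \ref{d.erasing} gives, as $j\to\infty$,
\begin{equation}\label{eq.alpha}
\|\alpha_y-\bar\alpha\|\to0\quad\text{for each }y\in\CR^d\,,\qquad\quad\|\theta\alpha_*-\bar\alpha\|\to0\,.
\end{equation}

\emph{Step 2: the correction.}
For a finite measure $\alpha\ge0$ and a bounded function $g$ on $C_0$ we write
\[
\Psi_\alpha(w)=\tfrac12+\int\big(\mathsf B(y,w)-\tfrac12\big)\,\alpha(dy)\,,\qquad[g]=\int g(w)J(w,\cdot)\,\kappa_0(dw)\,.
\]
By \eqref{eq.factor},
\begin{equation}\label{eq.Psi}
[\Psi_\alpha]=\alpha S+\tfrac12(1-\|\alpha\|)\,\kappa_0J\,,
\end{equation}
and in particular $[\Psi_{\bar\alpha}]=\nu'$. For $z\in Z$ define
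\[
g_*=\Psi_{\bar\alpha}-\theta\Psi_{\alpha_*}\,,\qquad g_z=g_*-\int\mathsf A(z,dy)\big(\Psi_{\alpha_y}-\Psi_{\bar\alpha}\big)\,.
\]
By \eqref{eq.alpha}, Proposition \ref{p.factor} and dominated convergence, $g_*(w)$ and $g_z(w)$ tend to $(1-\theta)/2$, uniformly in $z$ and $w$. From now on $j$ is fixed, and so large that $\ell_j\ge r$, that $\sigma_j(C_0)=1$, and that these functions take values in $[0,3(1-\theta)/4]$.

Let $\theta'=(3+\theta)/4$, and write $g\kappa_{-2}$ for the translate of the measure $g\kappa_0$ to $C_{-2}$. We define a Markov kernel on $\Omega$ by
\begin{align*}
K(z,\cdot)&=\theta\sigma_j+g_z\kappa_{-2}+c_z\kappa_1\,,&&z\in Z\,,\\
K(z,\cdot)&=(\theta\sigma_j+g_*\kappa_{-2})/\theta'+c_*\kappa_1\,,&&z\in C_{-1}\,.
\end{align*}
The numbers $c_z$ and $c_*$ make the total mass equal to one. They are nonnegative because $\theta+3(1-\theta)/4=\theta'<1$. Here and below, a switch fixes all points for which nothing is prescribed.

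\emph{Step 3: the drift.}
We perform the following operations in succession:
\begin{itemize}
\item[(a)] a sweep of radius $r$;
\item[(b)] the switch $K$;
\item[(c)] a sweep of radius $\ell_j$;
\item[(d)] the switch which sends each point of $Z$ to $\kappa_1$;
\item[(e)] the drift $F_j$, on the interval $I$;
\item[(f)] a sweep of radius $r$;
\item[(g)] the switch which sends each point of $Z\cup C_2$ to $(\kappa_0+\kappa_3)/2$;
\item[(h)] a sweep of radius $r$.
\end{itemize}
The far parts are diffuse before each switch and carried by $\bigcup_mC_m$ before each sweep. Thus Lemma \ref{l.rules} applies. Let us follow the various portions of mass to the end.

The mass which (b) puts into $C_1$ passes through $C_2$ and $C_3$ and ends in $C_4$. A portion $g\kappa_{-2}$ is carried to $g\kappa_0$ by (c) and (f), and it contributes $[g]$ to the final near part.

Consider a unit mass which is at the near point $y$ after (a). The part of it which is still near after (g) is $\alpha_y$. The remainder has become far in (c) or (f), and so lies in $Z\cup C_2$ before (g). Half of this remainder is given the law $\kappa_0$, and the other half ends in $C_4$. By \eqref{eq.Psi}, the contribution to the final near part is $[\Psi_{\alpha_y}]$. In the same way, a unit mass with the far law $\sigma_j$ after (b) contributes $[\Psi_{\alpha_*}]$.

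For a particle which starts at the near point $x$, the final near part is therefore
\begin{align*}
&\int S(x,dy)[\Psi_{\alpha_y}]+\int H(x,dz)[\theta\Psi_{\alpha_*}+g_z]\\
&\qquad=\int S(x,dy)[\Psi_{\alpha_y}]+\|H(x,\cdot)\|\,\nu'-\int(H\mathsf A)(x,dy)\big([\Psi_{\alpha_y}]-\nu'\big)\\
&\qquad=\big(\|H(x,\cdot)\|+\|S(x,\cdot)\|\big)\,\nu'=\nu'\,,
\end{align*}
where we have used $H\mathsf A=S$. The initial law $\mu_0$ becomes $\kappa_{-1}$ in (a), so its final near part is $[\theta\Psi_{\alpha_*}+g_*]/\theta'=\nu'/\theta'$.

All final far parts are carried by $Z\cup C_4$, where some coordinate is positive. In the limit they do not contribute to the integral of a function in $\mathscr C$. Hence the drifts provided by attainability satisfy (1) and (2) of Definition \ref{d.erasing}, with $\nu'$, $\theta'$ and the lengths $\tau L_n$.

Finally, by cutting off and mollifying, every admissible drift on $I'\setminus I$ is a bounded almost everywhere limit of smooth admissible drifts with compact support in the interior. By Section \ref{ss.kernels}, we can thus make the $n$-th drift smooth while changing the final laws with $i\le n$ by at most $1/n$.
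\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
We start on $I_0=[2/5,3/5]$, where we impose no bound on the drift. Let $K_j(x,\cdot)=\delta_0$ for $x\in(-3j,-2j)^d$, and $K_j(x,\cdot)=(\delta_0+\delta_{j\mathbf e})/2$ otherwise. The kernels $K_j\Gamma_{1/5}$ satisfy (1) and (2) of Definition \ref{d.erasing} with $\nu_0=\frac12\delta_0\Gamma_{1/5}$, $\theta=1/2$ and $\ell_j=j$.

Let $\phi$ be the time-one map of a field $v\in C_c^\infty((0,1)\times\CR^d;\CR^d)$. As $\eps\to0$, the drift $\eps^{-1}v((t-2/5)/\eps,x)$ on $I_0$ turns an initial law $\mu$ into a law which converges weakly to $(\mu\circ\phi^{-1})\Gamma_{1/5}$. Lemma \ref{l.flow}, with $m$ a Gaussian measure, and a diagonal argument now give a $\nu_0$-erasing sequence on $I_0$.

Let $(\varphi_l)$ be dense in $\mathscr C$, and suppose that we have a $\nu_n$-erasing sequence $(F_j)$ on $I_n=[s_n,t_n]$. We choose, in this order,
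\begin{itemize}
\item[(i)] $\tau\le2^{-n}/100$ such that $\|\nu_n\Gamma_{3\tau}-\nu_n\|\le2^{-n}$;
\item[(ii)] $r\ge n+1$ such that $\|\nu_nS\Gamma_\tau S-\nu_n\Gamma_{3\tau}\|\le2^{-n}$ and $\|\kappa_0J\|\ge1/2$;
\item[(iii)] $j$ such that Proposition \ref{p.step} applies and $|\mu_iP_j\varphi_l-\nu_n\varphi_l|\le2^{-n}$ for $1\le i,l\le n$.
\end{itemize}
For (ii), note that $f_r=0$ on $[-r,r]$ and $\|\kappa_0J\|\ge\|p_\tau(0,\cdot)\|^d$. We put $F^{(n)}=F_j$. Proposition \ref{p.step} gives a $\nu_{n+1}$-erasing sequence on a larger interval $I_{n+1}$, and we continue.

Each $F^{(n+1)}$ extends $F^{(n)}$. Moreover, $s_n\downarrow s_\infty>0$ and $t_n\uparrow t_\infty<1$. Define $F=F^{(n)}$ on $I_n$, and $F=0$ at all other times. By construction,
\begin{equation}\label{eq.locfinite}
F(t,x)=0\qquad\text{if }t\notin I_n\text{ and }|x|\le n\,.
\end{equation}
So $F$ is smooth on $[0,1]\times\CR^d$. It satisfies (1), since $F^{(0)}$ has compact support and all later pieces are admissible.

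By \eqref{eq.nuprime}, $\nu_{n+1}=\nu_n+\eps_n+\eta_n$, where $\|\eps_n\|\le2^{1-n}$ and $\eta_n$ is a nonnegative measure of mass at least $(1-\|\nu_n\|)/4$. Since $\|\nu_n\|\le1$ for all $n$, the series $\sum_n\|\eta_n\|$ converges. Therefore $\nu_n$ converges in total variation, and its limit $\nu_\infty$ is a probability measure.

Fix $x\in\CR^d$. By \eqref{eq.locfinite}, $\delta_xP_{0,s_n}$ converges in total variation to the absolutely continuous law $\delta_x\Gamma_{s_\infty}$. By (iii), $\delta_xP_{0,t_n}$ then converges vaguely to $\nu_\infty$. As $\|\nu_\infty\|=1$, it converges weakly. Again by \eqref{eq.locfinite}, $P_{t_n,1}\varphi\to\Gamma_{1-t_\infty}\varphi$ boundedly and locally uniformly, for each $\varphi\in C_b(\CR^d)$. Hence
\[
P_{0,1}(x,\cdot)=\nu_\infty\Gamma_{1-t_\infty}\qquad\text{for all }x\in\CR^d\,,
\]
which is (3).

In particular, $P_{0,s}(1-P_{s,1}1)=0$ for $0<s<1$. The nonnegative function $1-P_{s,1}1$ is continuous, and $P_{0,s}(x,\cdot)$ charges every nonempty open set. Thus $P_{s,1}1=1$, and (2) follows.
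\end{proof}

\begin{rem}
The drift of Theorem \ref{t.merge} has a time independent Lyapunov function, namely the function $V$ in the proof of Proposition \ref{p.far}. It thus satisfies the standing assumptions of \cite{kll10,klr16}. For the drift of Theorem \ref{t.main} we have proved conservativeness directly, and we do not claim that such a function exists. Both constructions rely on the time dependence of $F$. We do not know whether \eqref{eq.rankone} can hold for a smooth autonomous drift.
\end{rem}

\end{document}
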